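\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Maxima of the $Q$-index: A linear threshold for odd wheels and the case of $W_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Ma (arXiv, 2026) showed that $K_k\vee(K_2\cup(n-k-2)K_1)$ has the largest signless Laplacian spectral radius among $n$-vertex graphs without the wheel $W_{2k+1}=K_1\vee C_{2k}$, provided that $k\ge3$ is fixed and $n$ is large in terms of $k$. They left the case $k=2$ as a conjecture. In this paper, we prove that their theorem holds whenever $n\ge\max\{3k,n_0\}$, where $n_0$ is an absolute constant, and that the factor $3$ cannot be replaced by $2.54$. We also identify the second best graph, which gives the same linear threshold for odd cycles, friendship graphs and fans. Finally, we prove the conjecture on $W_5$ for every $n\ge5$.
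\end{abstract}

\section{Introduction}
We work with finite simple graphs, and a graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$. The signless Laplacian $Q(G)$ of a graph $G$ is the sum of its degree matrix and its adjacency matrix, and the \emph{$Q$-index} $q(G)$ is the largest eigenvalue of $Q(G)$. De Freitas, Nikiforov and Patuzzi~\cite{FNP} asked how large $q(G)$ can be when $G$ is $F$-free and has $n$ vertices.

We write $K_s$, $C_s$ and $P_s$ for the complete graph, the cycle and the path on $s$ vertices, and $\vee$ for the join. The odd wheel is $W_{2k+1}:=K_1\vee C_{2k}$, so a graph is $W_{2k+1}$-free exactly when all its neighborhoods are $C_{2k}$-free. Put
$$
S_{n,k}:=K_k\vee(n-k)K_1,\qquad S_{n,k}^+:=K_k\vee\bigl(K_2\cup(n-k-2)K_1\bigr).
$$
For $n_1,n_2\ge2$, let $H_{n_1,n_2}$ consist of $K_{n_1,n_2}$ together with a maximum matching inside each of its two sides.

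The graph $S_{n,k}$ is known to be extremal for several spanning subgraphs of $W_{2k+1}$. Yuan~\cite{Yuan} proved this for $C_{2k+1}$ when $k\ge3$ and $n\ge110k^2$, and Zhao, Huang and Guo~\cite{ZHG} proved it for the friendship graph $K_1\vee kK_2$ when $k\ge2$ and $n\ge3k^2-k-2$. See~\cite{WZ} for fans, \cite{CLZ} for intersecting odd cycles and~\cite{NY} for even cycles.

Turning to wheels, Zhao, Huang and Lin~\cite{ZHL} solved the problem in which all wheels are forbidden, and Yuan, Zhai and Zhang~\cite{YZZ} the one in which all long wheels are forbidden. Chen and Ma~\cite{CM} treated $\{W_5,C_6\}$-free graphs. A single wheel of even order is covered, for large $n$, by a theorem of Zheng, Li and Li~\cite{ZLL} on color-critical graphs. For a single odd wheel, Wang and Ma~\cite{WM} recently proved that $S_{n,k}^+$ is the unique extremal graph when $k\ge3$ and $n\ge N(k)$, with no estimate on $N(k)$. They conjectured that $H_{2,n-2}$ is extremal for $k=2$ and large $n$, and predicted the cases of equality.

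In this paper, we first show that $k$ may be as large as $n/3$.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $k\ge3$ and $n\ge\max\{3k,n_0\}$. If $G$ is a $W_{2k+1}$-free graph on $n$ vertices with $q(G)\ge q(S_{n,k})$, then $G\cong S_{n,k}$ or $G\cong S_{n,k}^+$. In particular, $S_{n,k}^+$ is the only $W_{2k+1}$-free graph of order $n$ with maximum $Q$-index.
\end{theorem}

The factor $3$ is the least possible integer: by Proposition~\ref{prop:lower}, $S_{n,k}^+$ is not extremal for $n=\lfloor2.54k\rfloor$ and large $k$. Since Theorem~\ref{thm:main} also finds the second best graph, it replaces the quadratic thresholds quoted above by a linear one.

\begin{corollary}\label{cor:sub}
Let $k\ge3$ and $n\ge\max\{3k,n_0\}$, and let $F$ be a subgraph of $W_{2k+1}$ with no vertex cover of size $k$. The unique $F$-free graph of order $n$ with maximum $Q$-index is $S_{n,k}$ if $F\subseteq S_{n,k}^+$, and $S_{n,k}^+$ otherwise. In particular, it is $S_{n,k}$ when $F$ is $C_{2k+1}$, $K_1\vee kK_2$ or $K_1\vee P_{2k}$.
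\end{corollary}

Our second theorem confirms the conjecture of Wang and Ma, without the assumption that $n$ is large.

\begin{theorem}\label{thm:w5}
Let $G$ be a $W_5$-free graph on $n\ge5$ vertices. Then $q(G)\le q(H_{2,n-2})$. If $n$ is odd, the only extremal graph is $H_{2,n-2}$. If $n$ is even, the bound equals $n+2$, and the extremal graphs are the graphs $H_{n_1,n_2}$ with $n_1,n_2$ even and $n_1+n_2=n$.
\end{theorem}

Section~2 collects structural lemmas and the eigenvector identity on which both proofs rest. Section~3 treats graphs that are already close to $S_{n,k}$, and Section~4 proves the matching stability theorem. We deduce Theorem~\ref{thm:main} in Section~5 and prove Theorem~\ref{thm:w5} in Section~6. The construction for $n=\lfloor2.54k\rfloor$ is in Section~7.

\section{Preliminaries}
\subsection{Basic notation and estimates}
For a vertex $v$ and a vertex set $X$, let $N_X(v)=N(v)\cap X$ and $d_X(v)=|N_X(v)|$. We use $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. If numbers $z_v$ are attached to the vertices, then $z(X)=\sum_{v\in X}z_v$. Also, $z^+=\max\{z,0\}$. Throughout the paper,
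$$\ell=k-1.$$

\begin{lemma}\label{lem:bench}
Let $k\ge3$ and $n\ge3k$. Then $S_{n,k}^+$ is $W_{2k+1}$-free and $q(S_{n,k}^+)>q(S_{n,k})$. Every $q\ge q(S_{n,k})$ satisfies
$$
q(q-n)\ge2\ell(q-k)\qquad\text{and}\qquad q>n+\frac{3k}2-2\ge4k+\frac n6-2 .
$$
\end{lemma}
\begin{proof}
Deleting any $k$ vertices from $W_{2k+1}$ leaves at least two edges, so $W_{2k+1}\not\subseteq S_{n,k}^+$. The strict inequality between the $Q$-indices follows from the Perron--Frobenius theorem. The two classes of $S_{n,k}$ form an equitable partition, which shows that $q(S_{n,k})$ is the larger root of $p(z)=z^2-(n+2\ell)z+2k\ell$. The displayed inequalities follow from $p(q)\ge0$ and $p(n+3k/2-2)=k(5k/4-n/2-1)<0$.
\end{proof}

\subsection{Structural lemmas}
The first lemma is a simple variant of the path estimates used by Nikiforov~\cite{Nik}.

\begin{lemma}\label{lem:path}
Let $H$ be a $C_{2k}$-free graph.
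\begin{enumerate}
\item[(1)] If $U\subseteq N(v)$ and $T\subseteq V(H)\setminus(U\cup\{v\})$, then $e(U,T)\le(\ell-1)|U|+\ell|T|$.
\item[(2)] Every $T\subseteq V(H)$ satisfies $\sum_{w\in V(H)}(d_T(w)-\ell)^+\le2|T|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (1) fails. In the bipartite graph between $U$ and $T$, repeatedly delete vertices of $U$ of degree at most $\ell-1$ and vertices of $T$ of degree at most $\ell$. A nonempty graph remains, in which we greedily find a path $u_1t_1u_2\cdots t_\ell u_k$ with all $u_i\in U$. Together with $v$ it forms a $C_{2k}$, a contradiction.

For (2), let $U=\{w\notin T:d_T(w)>\ell\}$. For $v\in T$, applying (1) to $N_U(v)$ and $T\setminus\{v\}$ gives $\sum_{w\in N_U(v)}(d_T(w)-\ell)\le\ell|T|$. Summing over $v$, we get $\sum_{w\in U}d_T(w)(d_T(w)-\ell)\le\ell|T|^2$. So the vertices outside $T$ contribute at most $|T|^2$ to the sum in (2), and so do the vertices of $T$.
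\end{proof}

When $n=O(k)$ we use Szemer\'edi's regularity lemma and the connected matching method of \L uczak~\cite{Luc} and Figaj and \L uczak~\cite{FL}. (See~\cite{NZ} for a recent application of this method to the adjacency spectral radius.) We need it in the following standard form.

\begin{lemma}[\cite{Luc,FL}]\label{lem:cm}
For all $\gamma,d>0$ there is $\eps>0$ such that the following holds for every $M$ and all sufficiently large $L$. Let $V_1,\dots,V_M$ be disjoint sets of $L$ vertices in a graph $H$, and join $i$ to $j$ in the reduced graph if $(V_i,V_j)$ is $\eps$-regular with density at least $d$. If one component of the reduced graph has a matching with $p$ edges, then $H$ has a cycle of every even length between $4$ and $(1-\gamma)2pL$.
\end{lemma}

\begin{lemma}\label{lem:blocks}
Let $k\to\infty$, and let $H$ be a $C_{2k}$-free graph on $O(k)$ vertices. After deleting $o(k^2)$ edges, we can partition $V(H)$ into \emph{blocks} with no edges between them, and each block as $Y=S\sqcup C\sqcup I$, so that all neighbors of vertices of $I$ lie in $S$ and one of the following holds:
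\begin{enumerate}
\item[(a)] $|Y|\le2k$ and $S=I=\emptyset$;
\item[(b)] $|Y|>2k$ and $2|S|+|C|=2k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $H$ has more than $2k$ vertices. Fix a small $\gamma>0$. It suffices to obtain the partition by deleting $O(\gamma k^2)$ edges. Apply the regularity lemma with a sufficiently small parameter and clusters of even size $L$, and keep only the edges in regular pairs of density at least $\gamma$. This deletes $O(\gamma k^2)$ edges. Each exceptional vertex becomes a block of type (a), as does each component of the reduced graph whose clusters have at most $2k$ vertices in total.

Consider one of the $O(1)$ other components, and let $\nu^*$ be its fractional matching number. It has a maximum fractional matching and a minimum fractional vertex cover with values in $\{0,\frac12,1\}$, both of total weight $\nu^*$. Split every cluster into two halves. The fractional matching becomes a matching with $2\nu^*$ edges in one component of the reduced graph of the halves. Hence $(1-\gamma)2\nu^*L<2k$ by Lemma~\ref{lem:cm}.

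Let $S$, $C$ and $I$ be the unions of the clusters with cover value $1$, $\frac12$ and $0$. Then all neighbors of $I$ lie in $S$, and $2|S|+|C|=2\nu^*L$. By turning $O(\gamma k)$ vertices into isolated blocks, we reach $2|S|+|C|\le2k$. If at most $2k$ vertices remain, they form a block of type (a). Otherwise, we move vertices from $I$ to $C$ until (b) holds.
\end{proof}

We call $Z=S\cup C$ the \emph{core} of the block $Y$. The next lemma says that a core cannot be both very dense and very well joined to many outside vertices.

\begin{lemma}\label{lem:core}
Let $k\to\infty$ and $0\le g\le t\le k$. Let $Z,B$ be disjoint vertex sets in a $W_{2k+1}$-free graph with $|Z|=k+t$ and $|Z\cup B|=2k+g$. Put $\bar d(w)=|(Z\cup B)\setminus N(w)|$. Then
$$\sum_{w\in Z}\min\{t,\bar d(w)\}\ge tg-o(k^2).$$
\end{lemma}
\begin{proof}
Choose $v\in Z$ with $\mu=\bar d(v)$ minimum. If $\mu\ge g/2$, the sum is at least $(k+t)g/2\ge tg$. So assume $\mu<g/2$, and apply Lemma~\ref{lem:blocks} to the $2k+g-\mu\le3k$ neighbors of $v$ in $Z\cup B$. At most one block has type (b). Let $S$ be its first part, or $S=\emptyset$ if there is no such block, and put $\sigma=|S|\le k$. After the deletion, every vertex outside $S$ has degree at most $2k-\sigma$ in this neighborhood. Thus at least $k+t-\mu-\sigma$ vertices $w\in Z$ satisfy $\bar d(w)\ge g-\mu+\sigma$, up to errors whose total is $o(k^2)$. All other vertices of $Z$ have $\bar d(w)\ge\mu$. Hence, up to $o(k^2)$, the sum is at least
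$$
(k+t)\mu+(k+t-\mu-\sigma)\min\{t-\mu,\ g-2\mu+\sigma\}.
$$
If the minimum is $t-\mu$, this is at least $2t\mu+(t-\mu)^2\ge tg$. Otherwise $g-2\mu+\sigma<t-\mu$, so the second term is at least $(k+t-\mu)(g-2\mu)\ge t(g-2\mu)$. Adding $(k+t)\mu\ge2t\mu$ finishes the proof.
\end{proof}

\subsection{A neighborhood identity}\label{sec:id}
Let $G$ be a graph of order $n$ with $q=q(G)\ge n$, and put $s=q-n$. Take a nonnegative $q$-eigenvector $x$ with largest entry $x_u=1$. Set
$$
A=N(u),\quad B=V(G)\setminus A,\quad a=|A|,\quad b=|B|,\quad y=x(A).
$$
Note that $u\in B$. Give each edge $vw$ the \emph{weight} $x_v+x_w$. For $Y\subseteq A$, let $\omega(Y)=\sum_{v\in Y}d_Y(v)x_v$ be the total weight of the edges inside $Y$. For $v\in A$, define
\begin{gather*}
h_v=d_A(v),\qquad m_v=b-d_B(v),\qquad f_v=h_vx_v+x(N_A(v)),\\
\pi_v=b(1+x_v)-\sum_{z\in N_B(v)}(x_v+x_z)\ \ge\ m_v(1+x_v).
\end{gather*}
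Thus $f_v$ is the weight of the edges of $G[A]$ at $v$, and $\pi_v$ measures the weight missing between $v$ and $B$. Identity~\eqref{eq:id} below is a weighted analogue of the bound of Merris~\cite{Mer}.

\begin{lemma}\label{lem:id}
We have $y=q-a=b+s\le a$. Moreover, for every $v\in A$,
\begin{align}
qx_v&=f_v+b(1+x_v)-\pi_v,\label{eq:eig}\\
(a-h_v)x_v&\le2y,\label{eq:small}
\end{align}
and
\begin{equation}\label{eq:id}
qs=2\omega(A)-\pi(A).
\end{equation}
\end{lemma}
\begin{proof}
The eigenvalue equation says that the edges at a vertex $v$ have total weight $qx_v$. At $u$ this gives $q=a+y$, and at $v\in A$ it gives \eqref{eq:eig}. From \eqref{eq:eig} we get $(q-b-h_v)x_v\le y+b$, which implies \eqref{eq:small}. Summing \eqref{eq:eig} over $A$ gives $qy=2\omega(A)+bq-\pi(A)$, which is \eqref{eq:id}.
\end{proof}

Call $v\in A$ \emph{good} if $m_v<b/4$, and \emph{bad} otherwise. A bad vertex has $\pi_v\ge b/4$. A statement similar to the next one is used in \cite[Section~4]{WM}.

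\begin{lemma}\label{lem:good}
If $G$ is $W_{2k+1}$-free and $b\ge4k$, then every good vertex has at most $\ell$ good neighbors.
\end{lemma}
\begin{proof}
Suppose that a good vertex $v$ has $k$ good neighbors. Any two of them have at least $b/4\ge k$ common neighbors in $N_B(v)$. So we can link them greedily into a $C_{2k}$ inside $N(v)$, a contradiction.
\end{proof}

A \emph{critical sequence} is a sequence of $W_{2k+1}$-free graphs $G$ of order $n\to\infty$ such that $3\le k\le n/3$ and $q(G)\ge q(S_{n,k})$. Here $k$ may vary with $n$. In Sections~3 and~4, asymptotic notation refers to such a sequence, implied constants do not depend on $n$ or $k$, and $n$ is assumed to be large. Since $a\ge q/2$, Lemma~\ref{lem:bench} and \eqref{eq:id} give
\begin{equation}\label{eq:crit}
\omega(A)-\frac{\pi(A)}2=\frac{qs}2\ge\ell(q-k),\qquad a\ge\max\Bigl\{\frac n2,\ 2k+\frac n{13}\Bigr\}.
\end{equation}
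We also have $n<q<2n$.

\section{Proof of the extremal case}
Here we show that a graph in a critical sequence is determined once $G[A]$ has almost $\ell$ vertices of almost full degree.

\begin{theorem}\label{thm:ext}
Consider a critical sequence with $s=O(k)$. Suppose that at least $(1-o(1))\ell$ vertices $v\in A$ satisfy $h_v\ge a-o(n)$. Then $G\cong S_{n,k}$ or $G\cong S_{n,k}^+$ for all large $n$.
\end{theorem}

The proof is split into four claims. Let
$$
S=\{v\in A:h_v\ge a-n/100\},\qquad \sigma=|S|,\qquad R=A\setminus S .
$$
By \eqref{eq:crit}, any two vertices of $S$ have more than $2k$ common neighbors in $A$. Any $k$ vertices of $S$ could therefore be linked into a $C_{2k}$ in $G[A]$. Hence $\sigma=\ell-j$ with $j\ge0$. The hypothesis gives $j=o(k)$ and
$$D:=\sum_{v\in S}(a-1-h_v)=o(kn).$$
Let $R_0$ be the set of vertices of $R$ with at least $\sigma/10$ nonneighbors in $S$, and put $R_1=R\setminus R_0$. By counting nonedges and by \eqref{eq:small},
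\begin{equation}\label{eq:r}
r:=|R_0|\le\frac{10D}\sigma=o(n),\qquad x_v\le\frac{200y}n\quad(v\in R).
\end{equation}
The first claim extends the linking argument of \cite[Lemma~2.2]{WM}.

\begin{claim}\label{c:link}
$G[R]$ has no family of vertex-disjoint nontrivial paths with all ends in $R_1$ and exactly $2j+2$ edges in total.
\end{claim}
\begin{proof}
Suppose that there is such a family, with $p\le2j+2$ paths. We order $S$ cyclically and insert the paths into $p$ different gaps, with each end adjacent to the vertex of $S$ next to it. If $\sigma\le10$, this is possible because then $j=0$, $p\le2\le\sigma$, and $R_1$ is complete to $S$. If $\sigma>10$, every end has more than $0.9\sigma\ge4j+4\ge2p$ neighbors in $S$. So we can first choose distinct neighbors for the $2p$ ends and then choose the order.

Fill each of the other $\sigma-p$ gaps with an unused common neighbor in $A$. We obtain a cycle in $G[A]$ of length $\sigma+(2j+2+p)+(\sigma-p)=2k$, a contradiction.
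\end{proof}

\begin{claim}\label{c:J}
There is a set $J\subseteq R$ of size $j$ such that every vertex of $R':=R\setminus J$ has at most $3j+1$ neighbors in $R_1$. Moreover, $e(R_1\setminus J)\le(4j+2)(3j+1)$, and $e(R_1)\le1$ if $j=0$.
\end{claim}
\begin{proof}
If $j+1$ vertices of $R$ had at least $3j+2$ neighbors in $R_1$, they would be the centers of $j+1$ disjoint copies of $P_3$ with ends in $R_1$, contrary to Claim~\ref{c:link}. So $J$ exists. By the same claim, a matching in $G[R_1]$ has at most $2j+1$ edges. Both edge bounds follow.
\end{proof}

\begin{claim}\label{c:budget}
$D+j(n/100-1)+\pi(A)/2\le\omega(R')$.
\end{claim}
\begin{proof}
Since $|S\cup J|=\ell$, the edges of $G[A]$ meeting $S\cup J$ have total weight at most
$$
\sum_{v\in S\cup J}h_vx_v+\ell x(R')\le\ell y+\sum_{v\in S\cup J}(h_v-\ell)^+ .
$$
The summand equals $a-k-(a-1-h_v)$ for $v\in S$, and is at most $a-k-(n/100-1)$ for $v\in J$. As $a+y=q$, we obtain
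$$\omega(A)\le\ell(q-k)-D-j(n/100-1)+\omega(R').$$
Now apply \eqref{eq:crit}.
\end{proof}

\begin{claim}\label{c:b}
$b<4k$.
\end{claim}
\begin{proof}
Suppose that $b\ge4k$. Then $y=b+s=O(b)$, so every edge in $R'$ has weight $O(b/n)$ by \eqref{eq:r}. The maximum degree of $G[R']$ is at most $r+3j+1=o(n)$. Hence the edges of $G[R']$ at a bad vertex $v\in R_0\setminus J$ have total weight $o(b)$, which is at most $\pi_v/2$. By Claim~\ref{c:J} and Lemma~\ref{lem:good}, the number of other edges in $R'$ is at most
$$(4j+2)(3j+1)+(3j+1)r+\ell r=o(kn).$$
Thus $\omega(R')\le\pi(R_0)/2+o(kb)$, and Claim~\ref{c:budget} gives $\pi(A\setminus R_0)=o(kb)$.

However, $A\setminus R_0$ contains at least $\sigma$ bad vertices. Indeed, either all of $S$ is bad, or a good vertex $v\in S$ has at least $h_v-\ell-r\ge\sigma$ bad neighbors outside $R_0$. So $\pi(A\setminus R_0)\ge\sigma b/4$, a contradiction.
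\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By Claim~\ref{c:b}, $y=O(k)$, so every edge in $R$ has weight $O(k/n)$. At most $r(r+3j+1)$ edges of $G[R']$ meet $R_0$. Their weight is $o(1)\cdot kr$, which is at most $D/10$ by \eqref{eq:r}. If $j\ge1$, then $\omega(R_1\setminus J)\le48j^2=o(jn)$, contrary to Claim~\ref{c:budget}. Hence $j=0$, $e(R_1)\le1$, and
\begin{equation}\label{eq:last}
0.9D+\frac{\pi(A)}2\le\omega(R_1)=O(k/n).
\end{equation}
Since $\omega(R_1)\le2$, we get $D\le2$, $\pi(A)\le4$ and $r\le10$.

Suppose that there is a vertex $z\in B\setminus\{u\}$. By \eqref{eq:last}, $D+\pi(A)<\ell$, so some $v\in S$ is adjacent to $z$ and to all of $A\setminus\{v\}$. The $k$ vertices of $(S\setminus\{v\})\cup\{u,z\}$ have at least $a-\ell-6\ge k$ common neighbors in $R$. This gives a $C_{2k}$ in $N(v)$, a contradiction. Thus $B=\{u\}$.

Every $w\in R_1$ now has degree at most $k+11\le q/4$ in $G$, so $x_w\le d_G(w)/(q-d_G(w))\le1/3$. Then \eqref{eq:last} gives $0.9D\le2/3$, that is, $D=0$. So the $k$ vertices of $S\cup\{u\}$ have degree $n-1$, and $R=R_1$ spans at most one edge.
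\end{proof}

\section{A spectral stability theorem}
\begin{theorem}\label{thm:stab}
Every critical sequence has a subsequence along which $s=O(k)$ and at least $(1-o(1))\ell$ vertices $v\in A$ satisfy $h_v\ge a-o(n)$.
\end{theorem}

After passing to a subsequence, either $k=o(n)$ or $n/k$ has a finite limit. We treat the two cases separately.

\subsection{The case $k=o(n)$}
Fix $0<\eta<1/1000$. In this subsection the constants in $O(\cdot)$ are independent of $\eta$, while the terms $o(\cdot)$ may depend on it. Put
$$T=\{v\in A:h_v\ge\eta a\},\qquad R=A\setminus T.$$

\begin{claim}\label{c:T}
$|T|\le2\ell/\eta$, $\ h(T)\le\ell a+o(kn)$, and $\sum_{v\in T}x(N_A(v))\le\ell y+o(kn)$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:path}(2) in $G[A]$. For every $T'\subseteq T$ it gives
$$
h(T')=\sum_{w\in A}d_{T'}(w)\le\ell a+2|T'|^2,\qquad \sum_{w\in A}d_{T'}(w)x_w\le\ell y+2|T'|^2 .
$$
If $|T'|=\lceil2\ell/\eta\rceil$, the first inequality yields $2\ell a\le\ell a+o(kn)$, which is false. So $|T|\le2\ell/\eta$, and we may take $T'=T$.
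\end{proof}

\begin{claim}\label{c:R}
$\omega(R)\le\ell y+\pi(R)/4+\eta n(4k+2s)$.
\end{claim}
\begin{proof}
If $b\le\max\{4k,s\}$, then $\omega(R)\le\eta ay\le\eta n(4k+2s)$. Otherwise $y\le2b$, and \eqref{eq:small} gives $x_v\le5b/a$ for $v\in R$. The edges of $G[R]$ at a bad vertex $v$ then have weight at most $10\eta b\le\pi_v/4$. The edges between good vertices have total weight at most $\ell y$ by Lemma~\ref{lem:good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab} when $k=o(n)$]
Since $\omega(A)\le f(T)+\omega(R)$, it follows from \eqref{eq:crit} and Claim~\ref{c:R} that
\begin{equation}\label{eq:sparse}
\ell(q-k)\le\frac{qs}2\le\sum_{v\in T}\Bigl(f_v-\frac{\pi_v}2\Bigr)+\ell y-\frac{\pi(R)}4+\eta n(4k+2s).
\end{equation}
By Claim~\ref{c:T}, $f(T)\le\ell q+o(kn)$. Hence $(\frac12-2\eta)ns+\pi(A)/4=O(kn)$, so $s=O(k)$ and $\pi(A)=O(kn)$.

Let $v\in T$. Apply Lemma~\ref{lem:path}(1) in $G[N(v)]$, where $u$ is adjacent to all of $N_A(v)$. It shows that there are at most $kn$ edges between $N_A(v)$ and $N_B(v)\setminus\{u\}$. There are at most $\pi(A)$ nonedges between these sets. So $h_v(d_B(v)-1)=O(kn)$, and thus $d_B(v)=o(n)$. Consequently $f_v=qx_v-o(n)$ and $\pi_v\ge2bx_v-o(n)$. As $q-b=a+s=a+o(n)$, we get $f_v-\pi_v/2\le ax_v+o(n)$. Substituting this in \eqref{eq:sparse}, whose left side is $\ell a+\ell y-o(kn)$, gives
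$$x(T)\ge(1-O(\eta))\ell .$$
On the other hand, Claim~\ref{c:T} gives
$$(a+y)x(T)=f(T)+o(kn)\le\sum_{v\in T}h_vx_v+\ell y+o(kn).$$
Therefore
$$\sum_{v\in T}(a-h_v)x_v\le(\ell-x(T))y+o(kn)\le O(\eta kn).$$
So the vertices of $T$ with $h_v<a-\sqrt\eta\,n$ contribute $O(\sqrt\eta\,k)$ to $x(T)$. As all entries of $x$ are at most $1$, at least $(1-O(\sqrt\eta))\ell$ vertices have $h_v\ge a-\sqrt\eta\,n$. Letting $\eta$ tend to $0$ slowly enough completes the proof.
\end{proof}

\subsection{The case $k=\Theta(n)$}
Now let $n/k\to\nu$, where $3\le\nu<\infty$. Apply Lemma~\ref{lem:blocks} to $G[A]$; all degrees below are still taken in $G$. For a vertex $w$ in a block $Y=S\sqcup C\sqcup I$ with core $Z$, put
$$
\lambda_w=k(1+x_w)+\frac{\pi_w}2-c_w,\qquad
c_w=\begin{cases}d_Z(w)x_w,&w\in Z,\\ \sum_{v\in N_S(w)}(x_v+x_w),&w\in I.\end{cases}
$$
Since $|Z|\le2k$ and $|S|\le k$, every $\lambda_w$ is nonnegative. Also $c(A)\ge\omega(A)-o(k^2)$, so \eqref{eq:crit} gives
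\begin{equation}\label{eq:total}
0\le\lambda(A)\le q\Bigl(k-\frac s2\Bigr)+o(k^2)\le k^2+o(k^2).
\end{equation}
In particular $s\le2k+o(k)$.

Call a block \emph{large} if its core has at least $k$ vertices, and \emph{small} otherwise. A small block $Y$ has type (a), and
\begin{equation}\label{eq:smallblock}
\lambda_w\ge k+(k-|Y|)x_w+\pi_w/2\ge k\qquad(w\in Y).
\end{equation}
Since $a>2k$, it follows from \eqref{eq:total} that some block is large. For a large block, write $|Z|=k+t$. If it has type (b), then $|S|=k-t$, and so
\begin{equation}\label{eq:I}
\lambda_w\ge t(1+x_w)+\pi_w/2\qquad(w\in I).
\end{equation}
Pass to a subsequence on which the number of large blocks is constant, $b/k\to\beta$, and $t/k\to\tau$ and $x(Z)/k\to\xi$ for each large block. Thus $0\le\tau\le1$ and $0\le\xi\le2$.

\begin{claim}\label{c:large}
Every large block satisfies the following.
\begin{enumerate}
\item[(1)] $\lambda(Z)/k^2\ge1-\tau(1-\beta)^+-o(1)$.
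\item[(2)] $\lambda(Z)/k^2\ge1-\tau(\xi-1)-o(1)$.
\item[(3)] If $\beta=0$ and $\lambda(A)\ge k^2-o(k^2)$, then $\xi<2$.
\end{enumerate}
\end{claim}
\begin{proof}
For (1), choose $B'\subseteq B$ of size $\min\{b,k\}$ and put $\bar d(w)=|(Z\cup B')\setminus N(w)|$. For $w\in Z$ we have $\pi_w/2\ge m_wx_w$ and $\bar d(w)\le k+t-d_Z(w)+m_w$, so
$$
\lambda_w\ge(1-x_w)k+x_w(2k-d_Z(w)+m_w)\ge k-t+\min\{t,\bar d(w)\}.
$$
Here $|Z\cup B'|=2k+g$ with $g=t-(k-b)^+$. Summing over $Z$ and using Lemma~\ref{lem:core}, whose conclusion is trivial if $g<0$, we get
$$\lambda(Z)\ge k^2-t^2+tg-o(k^2)=k^2-t(k-b)^+-o(k^2).$$
For (2), sum the inequality $\lambda_w\ge k-tx_w$ over $Z$. For (3), \eqref{eq:total} and $q<2n$ give $k-s/2\ge k/(3\nu)$, while $x(Z)\le y=s+o(k)$.
\end{proof}

\begin{claim}\label{c:one}
There is exactly one large block.
\end{claim}
\begin{proof}
Suppose that there are two, with cores $Z_i$ and parameters $\tau_i,\xi_i$ for $i=1,2$. By \eqref{eq:total} and Claim~\ref{c:large},
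$$
(\tau_1+\tau_2)(1-\beta)^+\ge1,\qquad \tau_1(\xi_1-1)+\tau_2(\xi_2-1)\ge1 .
$$
The first inequality gives $\beta\le1/2$. Since $y=b+s$, we have $\xi_1+\xi_2\le\beta+2<3$. By the second inequality, $\xi_1$ and $\xi_2$ cannot both be at least $1$, so we may assume $\xi_2<1$. That inequality then forces $\tau_1=1$, $\xi_1=2$ and $\tau_2=0$. Hence $\beta=0$ and $\lambda(Z_2)\ge k^2-o(k^2)$, contrary to Claim~\ref{c:large}(3).
\end{proof}

From now on $Z,S,I$ refer to the large block, and $R=A\setminus Z$. By \eqref{eq:crit}, the limit $\rho=\nu-1-\tau-\beta$ of $|R|/k$ is positive.

\begin{claim}\label{c:tau}
$\tau=0$.
\end{claim}
\begin{proof}
Suppose that $\tau>0$. By \eqref{eq:smallblock} and \eqref{eq:I}, $\lambda(R)\ge t|R|$. Together with \eqref{eq:total} and Claim~\ref{c:large}(1), this gives $\rho\le(1-\beta)^+$. So $\beta<1$ and
$$3\le\nu=1+\tau+\rho+\beta\le2+\tau .$$
It follows that $\tau=1$ and $\rho=1-\beta$. A small block has at most $|R|$ vertices, so \eqref{eq:smallblock} and \eqref{eq:I} now give
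$$\lambda_w\ge k+\beta kx_w+\pi_w/2-o(k)\qquad(w\in R).$$
Since $\lambda(Z)\ge\beta k^2-o(k^2)$, comparison with \eqref{eq:total} yields
$$\lambda(A)=k^2+o(k^2),\quad \lambda(Z)=\beta k^2+o(k^2),\quad \beta kx(R)+\pi(R)/2=o(k^2).$$
If $\beta>0$, the last equation contradicts $qx(R)+\pi(R)\ge b|R|$, which follows from \eqref{eq:eig}. If $\beta=0$, then $\xi=2$ by Claim~\ref{c:large}(2), contrary to Claim~\ref{c:large}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab} when $k=\Theta(n)$]
By Claims~\ref{c:large} and~\ref{c:tau} and \eqref{eq:total}, we have $|Z|=k+o(k)$, $\lambda(Z)=k^2+o(k^2)$ and $\lambda(R)=o(k^2)$. By \eqref{eq:smallblock}, the small blocks contain $o(k)$ vertices in total. So the large block has type (b), with $|I|\ge k$ and $|S|=k-o(k)$.

For $w\in I$ we have $\lambda_w\ge k-x(N_S(w))$, which is at least $k-d_S(w)$ and at least $k-x(S)$. Hence only $o(k^2)$ edges between $S$ and $I$ are missing, and $\sum_{w\in Z}(1-x_w)=o(k)$. For $w\in Z$ we have $\lambda_w\ge k+(k-d_Z(w))x_w$. Summing over $Z$ gives $\sum_{w\in Z}(|Z|-d_Z(w))x_w=o(k^2)$, so only $o(k^2)$ edges inside $Z$ are missing. Altogether $\sum_{v\in S}(a-h_v)=o(k^2)$, and all but $o(k)$ vertices of $S$ satisfy $h_v\ge a-o(n)$.
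\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If no $n_0$ works, there is a critical sequence none of whose members is $S_{n,k}$ or $S_{n,k}^+$. By Theorem~\ref{thm:stab}, it has a subsequence to which Theorem~\ref{thm:ext} applies, a contradiction. The last assertion follows from Lemma~\ref{lem:bench}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
The graph $S_{n,k}$ has a vertex cover of size $k$, so it is $F$-free. An extremal $F$-free graph is therefore $W_{2k+1}$-free with $Q$-index at least $q(S_{n,k})$, and Theorem~\ref{thm:main} applies. Each of the three listed graphs has vertex cover number $k+1$ and is contained in $K_1\vee P_{2k}$, which is a subgraph of both $W_{2k+1}$ and $S_{n,k}^+$.
\end{proof}

\section{Proof of Theorem~\ref{thm:w5}}
Every neighborhood in $H_{n_1,n_2}$ is contained in a friendship graph, so $H_{n_1,n_2}$ is $W_5$-free. We first compare these graphs.

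\begin{lemma}\label{lem:H}
Let $n_1,n_2\ge2$ and $n=n_1+n_2\ge6$. Write $q(H_{2,n-2})=n+2-\theta$.
\begin{enumerate}
\item[(1)] If $n$ is even, then $q(H_{n_1,n_2})\le n+2$, with equality if and only if $n_1$ and $n_2$ are even. In particular $\theta=0$.
\item[(2)] If $n$ is odd, then $\theta=4/(n-\theta)^2<0.1$, and $q(H_{n_1,n_2})<n+2-\theta$ for every even $n_1\ge4$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $z$ be the vector equal to $n_2$ on the first side and $n_1$ on the second. Then $Qz\le(n+2)z$ entrywise, with equality exactly when both matchings are perfect.

For (2), let $n_1$ be even and $q=q(H_{n_1,n_2})>n$. The Perron vector is constant on the first side, and we scale it to be $1$ there. The eigenvalue equations give
$$q-n_2-2=\frac{(n_2-1)n_1}{q-n_1-2}+\frac{n_1}{q-n_1},$$
that is,
$$n+2-q=\frac{2n_1}{(q-2)(q-n_1)}.$$
For $n_1=2$ this reads $\theta=4/(n-\theta)^2$. Since $q-2>5$, we get $\theta<0.16$, and then $\theta<4/6.84^2<0.1$. For $n_1\ge4$, it gives $q<n+2$ and then $n+2-q>8/n^2>\theta$.
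\end{proof}

In a $C_4$-free graph, two vertices have at most one common neighbor. Since $d\le1+\binom d2$, any two vertex sets $X,Y$ satisfy
\begin{equation}\label{eq:c4}
\sum_{w\in X}d_Y(w)\le|X|+\binom{|Y|}2 .
\end{equation}
If equality holds, then $d_Y(w)\in\{1,2\}$ for all $w\in X$ and every pair in $Y$ has a common neighbor in $X$. In that case exactly $\binom{|Y|}2$ vertices $w\in X$ have $d_Y(w)=2$.

\begin{lemma}\label{lem:c4}
Let $H$ be a $C_4$-free graph of order $a$ with degrees $h_v$. Let $T,C\subseteq V(H)$, where $|T|=t\ge4$ and $H-C$ has maximum degree at most $1$. Then
$$2\bigl(h(T)-a-t\bigr)\le(t-3)\bigl(|C|+|C\cap T|\bigr).$$
If equality holds, then $C$ consists of one vertex, of degree $a-1$.
\end{lemma}
\begin{proof}
Denote the left side by $E$, and put $c=|C|$, $p=|C\cap T|$, $\kappa=c+p$ and $T'=T\setminus C$. By \eqref{eq:c4} with $(X,Y)=(V(H),T)$, we have $E\le t(t-3)$. The inequality is therefore strict if $\kappa>t$, and we assume $\kappa\le t$. Each vertex of $T'$ has at most one neighbor outside $C$, so \eqref{eq:c4} with $(X,Y)=(T',C)$ gives
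\begin{equation}\label{eq:Tprime}
h(T')\le2(t-p)+\binom c2 .
\end{equation}

\emph{Case 1: $p=0$.} Since $a\ge t+c$, \eqref{eq:Tprime} gives $E\le c(c-3)\le c(t-3)$. Equality in the last step requires $c\in\{0,t\}$, whereas equality in \eqref{eq:Tprime} requires $c\ge1$ and $\binom c2\le t$. These conditions are incompatible for $t\ge4$.

\emph{Case 2: $p\ge2$.} By \eqref{eq:c4}, $h(C\cap T)\le a+\binom p2$. Adding \eqref{eq:Tprime}, we obtain $E\le2t+p^2-5p+c^2-c$, so
$$(t-3)\kappa-E\ge(t-\kappa)(\kappa-2)+2c(p-2)\ge0 .$$
Suppose that equality holds throughout. Then $C\cap T=\{v_1,v_2\}$, and every vertex is adjacent to $v_1$ or $v_2$. In particular $v_1v_2$ is an edge. By equality in \eqref{eq:Tprime}, $v_1$ and $v_2$ have a common neighbor $w\in T'$, and $w$ has a neighbor $w'\notin C$. If $w'$ is adjacent to $v_1$, say, then $ww'v_1v_2$ is a $4$-cycle, a contradiction.

\emph{Case 3: $p=1$.} Let $C\cap T=\{v\}$, $C'=C\setminus N(v)$ and $c'=|C'|$, so that $1\le c'\le c\le t-1$. We split the sum $h(T)-a=\sum_w(d_T(w)-1)$ into three parts.
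\begin{itemize}
\item The vertices of $N(v)$ contribute $\sum_{w\in N(v)}d_{T'}(w)\le t-1$, since each vertex of $T'$ has at most one neighbor in $N(v)$.
\item Each vertex $w\notin N(v)\cup C$ contributes $d_{T'}(w)-1\le0$.
\item The vertices of $C'$ contribute $e(C',T')-c'\le t-1+\binom{c'}2-c'$, by \eqref{eq:c4}.
\end{itemize}
Hence
$$E\le2(t-3)+(c'-1)(c'-2)\le(t-3)(c'+1)\le(t-3)\kappa .$$
Suppose that equality holds. Then $C'=C$, and every vertex of $T'$ has a neighbor in $N(v)$, which is its only neighbor outside $C$. Also, every vertex outside $N(v)\cup C$ has a neighbor in $T'$, so there is no such vertex. Thus $T'\subseteq N(v)$, and each vertex of $C\setminus\{v\}$ has at most one neighbor in $T'$. The third part is then at most $t-2$, so $E\le2(t-3)$. This forces $C=\{v\}$, and $v$ has degree $a-1$.
\end{proof}

We turn to Theorem~\ref{thm:w5}. A graph on five vertices is $W_5$-free exactly when its complement has a vertex of degree at least $2$, that is, when it is a subgraph of $H_{2,3}$. This settles $n=5$. So let $n\ge6$, and let $G$ be $W_5$-free with $q=q(G)\ge n+2-\theta$. We use the notation of Section~\ref{sec:id}.

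Since $a\ge b+s>b+1$, we can choose a set $T$ of $t=b+2$ vertices of $A$ with the largest values of $g_v=2h_v-m_v$. Note that $a+t=n+2$. Define the integer
$$\Phi=2h(T)-m(T)-m(A).$$

\begin{claim}\label{c:Phi}
$\Phi\ge2n+4$, and the inequality is strict if $s>2$.
\end{claim}
\begin{proof}
Let $g_*=\min_{v\in T}g_v$. Then $\sum_{v\in A}(g_v-g_*)x_v\le\sum_{v\in T}(g_v-g_*)$. As $y-t=s-2$, \eqref{eq:id} gives
$$qs\le\sum_{v\in A}g_vx_v-m(A)\le\Phi+g_*(s-2).$$
Since $qs=2n+4+(s-2)(q+2)$, this means
$$\Phi\ge2n+4+(s-2)(q+2-g_*).$$
Two degrees in $G[A]$ sum to at most $a+1$, and $m_v\le b-1$ for all $v$. So $1-b\le g_*\le a+1<q+2$, and the claim follows if $s\ge2$.

If $s<2$, then $n\ge7$ is odd. From $a\ge q/2>(n+1)/2$ we get $b\le(n-3)/2$. The function $z(n+4-z+(n-5)/2)$ increases on $[0,1]$ and $2-s\le\theta$, so
$$(2-s)(q+2-g_*)\le\theta\Bigl(n+4-\theta+\frac{n-5}2\Bigr)=\frac{4(n-\theta)+2n+6}{(n-\theta)^2}<1 .$$
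The last step holds because $(n-\theta-2)^2>(n-2.1)^2>2n+10$. As $\Phi$ is an integer, the claim follows.
\end{proof}

\begin{claim}\label{c:join}
There is a vertex $v\in A$ such that $B\cup\{v\}$ is complete to $A\setminus\{v\}$.
\end{claim}
\begin{proof}
Suppose first that $b\ge2$. For each of the $t-3$ vertices $z\in B\setminus\{u\}$, put $C_z=A\setminus N(z)$. The graph $G[A]-C_z$ has maximum degree at most $1$, since a $P_3$ in it would form a $W_5$ with $u$ and $z$. Claim~\ref{c:Phi} says that
$$2\bigl(h(T)-a-t\bigr)\ge\sum_{z\in B\setminus\{u\}}\bigl(|C_z|+|C_z\cap T|\bigr).$$
So equality holds in Lemma~\ref{lem:c4} for every $z$, and each $C_z$ is a single vertex of degree $a-1$ in $G[A]$. A $C_4$-free graph on $a\ge4$ vertices has at most one such vertex, and it is the required $v$.

Now let $b=1$, so that $a=n-1$. By \eqref{eq:c4}, $\Phi=2h(T)\le2n+4$. Hence $s\le2$ and $y\le3$. Suppose that $h_v\le a-2$ for all $v\in A$. The eigenvalue equation gives $(q-1-h_v)x_v\le1+y-x_v$, so
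$$x_v\le\frac{1+y}{q-h_v}\le\frac{1+y}{2+y}\le\frac45\qquad(v\in A).$$
Let $D_i$ be the sum of the $i$ largest degrees in $G[A]$. Then
$$qs=2\omega(A)\le2\Bigl(\frac45D_3+\frac35(D_4-D_3)\Bigr)=\frac25D_3+\frac65D_4 .$$
By \eqref{eq:c4}, $D_3\le n+2$ and $D_4\le n+5$. Suppose that $D_4=n+5$, and let $Y$ be the corresponding set of four vertices. Then $d_Y(w)\in\{1,2\}$ for all $w\in A$, and six vertices have $d_Y(w)=2$. At most two of these lie in $Y$, as otherwise $G[Y]$ would be a $4$-cycle by parity. So $a\ge8$. Consequently
$$qs\le1.6n+5.6\quad(n\le8),\qquad qs\le1.6n+6.8\quad(n\ge9).$$
On the other hand, $qs\ge2n+4-\theta(n+4)$. By Lemma~\ref{lem:H}, $\theta(n+4)$ is $0$ for even $n$, less than $1$ for $n=7$, and less than $0.7$ for odd $n\ge9$. This is a contradiction for every $n\ge6$. So some $v\in A$ has $h_v=a-1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w5}]
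Both sets in Claim~\ref{c:join} have at least two vertices. Neither contains a $P_3$, since it would form a $W_5$ with two vertices of the other set. So $G$ is a spanning subgraph of the connected graph $H_{b+1,a-1}$. Hence $q(G)\le q(H_{b+1,a-1})$, with equality only if $G\cong H_{b+1,a-1}$. Lemma~\ref{lem:H} now gives both the bound and the cases of equality.
\end{proof}

\section{Concluding remarks}
Comparing $S_{n,k}$ with a clique $K_{2k}$ plus isolated vertices suggests that Theorem~\ref{thm:main} might hold as soon as $n\ge5k/2+O(1)$. This is false.

\begin{proposition}\label{prop:lower}
For all large $k$ and $n=\lfloor2.54k\rfloor$, there is a $W_{2k+1}$-free graph $G$ of order $n$ with $q(G)>q(S_{n,k}^+)$.
\end{proposition}
\begin{proof}
Let $p=\lfloor0.15k\rfloor$ and $G=2K_p\vee\bigl(K_{2k-2p}\cup(n-2k)K_1\bigr)$. Only the vertices of $2K_p$ have degree at least $2k$. A cycle in the neighborhood of such a vertex uses at most $p-1$ vertices of $2K_p$, and hence at most $p-1$ vertices of $(n-2k)K_1$. Its length is thus at most $2k-2$, so $G$ is $W_{2k+1}$-free.

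The equitable quotient matrix of $Q(G)$, divided by $k$, tends to
$$M=\begin{pmatrix}2.54&1.7&0.54\\0.3&3.7&0\\0.3&0&0.3\end{pmatrix}.$$
The vector $z=(1,\,0.864,\,0.08)^{\mathsf T}$ satisfies $Mz\ge4.047z$, so $q(G)\ge(4.047-o(1))k$. On the other hand, $q(S_{n,k}^+)\le q(S_{n,k})+2$, and $q(S_{n,k})/k$ tends to the larger root of $z^2-4.54z+2$, which is less than $4.046$.
\end{proof}

So the best factor in Theorem~\ref{thm:main} lies between $2.54$ and $3$; we have not determined it. Our proof gives no explicit value of $n_0$. Only finitely many pairs $(n,k)$ satisfy $3k\le n<n_0$, and we do not know whether any of them is an exception.

\end{document}
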